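\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A telescoping proof of the $q$-supercongruences\\[5pt]
of Guo and Zeng}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}}
We give short proofs of the three polynomial supercongruences that Guo and Zeng
found in connection with a congruence of Rodriguez-Villegas. These include, for
every odd prime $p$ and $\varepsilon=\pm1$, the special case
$$
\sum_{k=0}^{p-1}\frac{(q;q^2)_k^2}{(q^2;q^2)_k^2}q^{(1+\varepsilon)k}
\equiv\left(\frac{-1}{p}\right)q^{\frac{(p^2-1)\varepsilon}{4}}
\pmod{(1+q+\cdots+q^{p-1})^2}.
$$
A $q$-difference operator makes each sum telescope, and comparing one coefficient
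finishes the proof. No summation or transformation formula is used, not even the
$q$-binomial theorem.

\section{Introduction}

Among the supercongruences that Rodriguez-Villegas \cite{RV} predicted for
hypergeometric families of Calabi--Yau manifolds, the most basic one is
\begin{equation}
\sum_{k=0}^{p-1}\frac{\binom{2k}{k}^2}{16^k}\equiv\left(\frac{-1}{p}\right)\pmod{p^2},
\label{eq:RV}
\end{equation}
with $p$ an odd prime and $(\frac{\cdot}{p})$ the Legendre symbol. Mortenson
\cite{Mortenson} proved it by means of Gaussian hypergeometric series. Elementary
proofs, together with extensions to polynomials in a variable $x$, are due to
Tauraso \cite{Tauraso} and Z.-H. Sun \cite{Sun}.

Guo and Zeng \cite{GZ} obtained three $q$-analogues of these polynomial
congruences, which are restated in Section~2. Their proofs have two stages. The
summand is first replaced by a congruent product of $q$-binomial coefficients, and
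an identity for the resulting terminating series is then applied. Each theorem
needs its own identity. The first is derived from the $q$-binomial theorem and the
$q$-Chu--Vandermonde sum, the second is an expansion of the little $q$-Legendre
polynomials quoted from \cite{VanAssche}, and the third comes from Andrews'
$q$-analogue of a sum of Gauss.

Later proofs reach more general statements, but also depend on such formulas. Guo,
Pan and Zhang \cite{GPZ} and Ni and Pan \cite{NP} use the $q$-Chu--Vandermonde
sum. Guo \cite{Guo} replaced the first stage by the creative microscoping of
\cite{GuoZudilin}, keeping the first two identities. For the third he gave three
proofs: one from Andrews' sum, and two, communicated by Krattenthaler and by Ma,
from ${}_3\phi_2$ transformations.

Our purpose is to show that both stages can be omitted. We check that the sums, as
they stand, satisfy a $q$-difference equation to the required modulus, and that the
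solutions of this equation are proportional to each other. One identity between
quadratic polynomials (Lemma~\ref{lem:key}) gives the first two theorems, and a
similar one (Lemma~\ref{lem:M}) gives the third. No outside result is needed.

The operators themselves are classical. The first is that of Heine's equation for
a ${}_2\phi_1$ series \cite[Chapter~1]{GR}, and the second is essentially that of
the big $q$-Legendre polynomials \cite[Section~14.5]{KLS}. The idea also has
precedents for $q=1$. Igusa \cite{Igusa} used the hypergeometric differential
equation satisfied modulo $p$ by the truncated series, and Beukers and Delaygue
\cite{BD} drew supercongruences from a symmetry of such equations. Sun's proof in
\cite{Sun} rests on a recurrence, in a parameter rather than in $x$, whose boundary
term vanishes modulo $p^2$.

We write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$, $[p]=1+q+\cdots+q^{p-1}$ and
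$$
\qbin{n}{k}_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}\qquad(0\leqslant k\leqslant n).
$$
Let $R\subset\mathbb{Q}(q)$ be the ring of fractions with denominator prime to
$[p]$. Congruences are taken in $R[x]$, coefficient by coefficient. The zeros of
$[p]$ are the primitive $p$-th roots of unity and $p$ is odd, so $q$, all $1+q^j$,
and all $1-q^j$ with $p\nmid j$ are units of $R$.

\section{Results: the supercongruences modulo $[p]^2$}

The theorems below are Theorems 2.1, 2.3 and 2.5 of \cite{GZ}. The first one tends
to Tauraso's congruence as $q\to1$.

\begin{thm}[Guo--Zeng]\label{thm:one}
For every odd prime $p$,
\begin{equation}
\sum_{k=0}^{p-1}\frac{(q;q^2)_k^2}{(q^2;q^2)_k^2}x^k
\equiv\sum_{k=0}^{\frac{p-1}{2}}\qbin{\frac{p-1}{2}}{k}_{q^2}^2
q^{k^2-pk}(-x)^k(x;q^2)_{\frac{p-1}{2}-k}\pmod{[p]^2}.
\label{eq:one}
\end{equation}
\end{thm}

The second one is a $q$-form of the symmetry $x\mapsto1-x$.

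\begin{thm}[Guo--Zeng]\label{thm:two}
For every odd prime $p$,
\begin{equation}
\sum_{k=0}^{p-1}\frac{(q;q^2)_k^2}{(q^2;q^2)_k^2}x^k
\equiv\left(\frac{-1}{p}\right)q^{\frac{1-p^2}{4}}
\sum_{k=0}^{p-1}\frac{(q;q^2)_k^2}{(q^2;q^2)_k^2}q^{2k}(x;q^2)_k\pmod{[p]^2}.
\label{eq:two}
\end{equation}
\end{thm}

Its values at $x=1$ and $x=0$ are the two $q$-analogues of \eqref{eq:RV} displayed
in the abstract.

\begin{cor}
For every odd prime $p$ and $\varepsilon=\pm1$,
$$
\sum_{k=0}^{p-1}\frac{(q;q^2)_k^2}{(q^2;q^2)_k^2}q^{(1+\varepsilon)k}
\equiv\left(\frac{-1}{p}\right)q^{\frac{(p^2-1)\varepsilon}{4}}\pmod{[p]^2}.
$$
\end{cor}

The third theorem reflects the parity of the Legendre polynomials.

\begin{thm}[Guo--Zeng]\label{thm:three}
For every odd prime $p$,
\begin{equation}
\sum_{k=0}^{p-1}\frac{(q;q^2)_k^2(x;q^2)_kq^{2k}}{(q^2;q^2)_k^2(-q^2;q^2)_k}
\equiv\left(\frac{-1}{p}\right)
\sum_{k=0}^{p-1}\frac{(q;q^2)_k^2(-x;q^2)_kq^{2k}}{(q^2;q^2)_k^2(-q^2;q^2)_k}
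\pmod{[p]^2}.
\label{eq:three}
\end{equation}
\end{thm}

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:two}}

In this section and the next, $p=2n+1$ and all congruences are modulo $[p]^2$.
The coefficients $c_k=(q;q^2)_k^2/(q^2;q^2)_k^2$ are determined by $c_0=1$ and
\begin{equation}
(1-q^{2k+2})^2c_{k+1}=(1-q^{2k+1})^2c_k. \label{eq:rec}
\end{equation}
For $k\leqslant n$ they are units of $R$, and for $n<k<p$ they are multiples of
$(1-q^p)^2$. Hence all the sums of Section~2 may be stopped at $k=n$.

Put $F(x)=\sum_{k=0}^nc_kx^k$ and $\psi_j=(q^2x;q^2)_j$, with $\psi_{-1}=1/(1-x)$.
Define an $R$-linear operator on $R[x]$ by
$$
Lf(x)=(1-x)f(x)-2(1-qx)f(q^2x)+(1-q^2x)f(q^4x).
$$

\begin{lem}\label{lem:key}
For integers $i,j\geqslant0$, with $s=q^{2i}$ and $t=q^{2j}$, we have
\begin{equation}
L\bigl(x^i(x;q^2)_j\bigr)=(1-s)^2x^i\psi_j
+\frac{x^{i+1}}{t}\Bigl((1-t)^2\psi_{j-1}-(1-qst)^2\psi_j\Bigr).
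\label{eq:key}
\end{equation}
\end{lem}

\begin{proof}
Since $(x;q^2)_j=(1-x)\psi_{j-1}$, the definition of $L$ gives
$$
x^{-i}L\bigl(x^i(x;q^2)_j\bigr)
=(1-x)^2\psi_{j-1}+\bigl(s^2(1-q^2tx)-2s(1-qx)\bigr)\psi_j .
$$
By completing squares, the coefficient of $\psi_j$ equals
$$
(1-s)^2-\frac{x}{t}(1-qst)^2-\Bigl(1-\frac xt\Bigr).
$$
It remains to use $\psi_j=(1-tx)\psi_{j-1}$ and
$(1-x)^2-(1-\frac xt)(1-tx)=\frac xt(1-t)^2$.
\end{proof}

Each of the three squares in \eqref{eq:key} vanishes modulo $[p]^2$ on one side of
the triangle bounded by $j=0$, $i=0$ and $i+j=n$. The three sums in \eqref{eq:one}
and \eqref{eq:two} run along these sides. We begin with the side $j=0$.

\begin{lem}\label{lem:unique}
If $f\in R[x]$ has degree at most $n$ and $Lf\equiv0$, then $f\equiv f(0)F$.
\end{lem}

\begin{proof}
By \eqref{eq:key}, $Lx^k=(1-q^{2k})^2x^k-(1-q^{2k+1})^2x^{k+1}$. So the
coefficients $a_k$ of $f$ satisfy \eqref{eq:rec} modulo $[p]^2$. As $1-q^{2k+2}$ is
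a unit for $k<n$, we get $a_k\equiv a_0c_k$ for $k\leqslant n$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:one}}]
The right-hand side of \eqref{eq:one} is $H(x)=\sum_{k=0}^nh_kx^k(x;q^2)_{n-k}$,
where $h_k=(-1)^kq^{k(k-1)-2nk}\qbin{n}{k}_{q^2}^2$. With $h_{n+1}=0$, we have
$$
q^{2k-2n}(1-q^{2n-2k})^2h_k=-(1-q^{2k+2})^2h_{k+1}\qquad(0\leqslant k\leqslant n).
$$
Take $(i,j)=(k,n-k)$ in \eqref{eq:key}. Then $(1-qst)^2=(1-q^p)^2\equiv0$, and so
$$
LH\equiv\sum_{k=0}^n\Bigl((1-q^{2k})^2h_kx^k\psi_{n-k}
-(1-q^{2k+2})^2h_{k+1}x^{k+1}\psi_{n-k-1}\Bigr)=0.
$$
Since $H(0)=1$, Lemma~\ref{lem:unique} gives $H\equiv F$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:two}}]
Let $G(x)=\sum_{k=0}^nc_kq^{2k}(x;q^2)_k$, and take $(i,j)=(0,k)$ in
\eqref{eq:key}. The resulting sum telescopes by \eqref{eq:rec}:
$$
LG=x\sum_{k=0}^nc_k\Bigl((1-q^{2k})^2\psi_{k-1}-(1-q^{2k+1})^2\psi_k\Bigr)
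=-(1-q^p)^2c_nx\psi_n\equiv0.
$$
Thus $G\equiv G(0)F$ by Lemma~\ref{lem:unique}. Comparing the coefficients of $x^n$
and cancelling the unit $c_n$, we find
\[
G(0)\equiv(-1)^nq^{n(n+1)}=\left(\frac{-1}{p}\right)q^{\frac{p^2-1}{4}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

This time we use the operators
$$
Df(x)=\frac{f(x)-f(q^2x)}{x},\qquad
Mf(x)=D\bigl((1-x^2)Df(x)\bigr)-(1-q)^2f(q^2x).
$$
The substitution $x\mapsto-x$ anticommutes with $D$, and therefore commutes
with $M$.

\begin{lem}\label{lem:M}
For $k\geqslant0$, with $t=q^{2k}$, we have
$$
tM(x;q^2)_k=(1-t)^2(1+t)\psi_{k-1}-(1-qt)^2\psi_k.
$$
\end{lem}

\begin{proof}
Directly from the definition, $D(x;q^2)_k=-(1-t)\psi_{k-1}$. Hence
\begin{align*}
t(1-x^2)D(x;q^2)_k&=-t(1-t)(1+x)(x;q^2)_k\\
&=(1-t)\bigl((x;q^2)_{k+1}-(1+t)(x;q^2)_k\bigr).
\end{align*}
A second application of $D$ gives $(1-t)^2(1+t)\psi_{k-1}-(1-t)(1-q^2t)\psi_k$.
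Now subtract $t(1-q)^2\psi_k$ and use $(1-t)(1-q^2t)+t(1-q)^2=(1-qt)^2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:three}}]
Put $e_k=q^{2k}(x;q^2)_k/(-q^2;q^2)_k$ and $P=\sum_{k=0}^nc_ke_k$. Both $e_k$ and
$\psi_k$ have degree $k$ and a unit as leading coefficient, so each family
($k\geqslant0$) is a basis of $R[x]$. For $f=\sum_{k=0}^na_ke_k$ with $a_k\in R$,
Lemma~\ref{lem:M} and $(1-q^{2n+1})^2\equiv0$ give
$$
Mf\equiv\sum_{k=0}^{n-1}\Bigl((1-q^{2k+2})^2a_{k+1}-(1-q^{2k+1})^2a_k\Bigr)
\frac{\psi_k}{(-q^2;q^2)_k}.
$$
By \eqref{eq:rec}, the solutions of $Mf\equiv0$ of degree at most $n$ are therefore
exactly the constant multiples of $P$ modulo $[p]^2$. Since $P(x)$ is a solution,
so is $P(-x)$. Thus $P(-x)\equiv CP(x)$ for some $C\in R$, and the coefficient of
$x^n$, a unit, shows that $C\equiv(-1)^n$. This is \eqref{eq:three}.
\end{proof}

\section{Concluding remarks}

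The proofs remain valid for any odd integer $p>1$ if $[p]$ is replaced by the
cyclotomic polynomial $\Phi_p(q)$ and $(\frac{-1}{p})$ by $(-1)^{(p-1)/2}$. The
theorems in this form are contained in \cite{Guo}.

The same computations cover the congruences modulo $[p]$ in \cite[Section~3]{GZ}.
Let $p$ be an odd prime and $m,r$ positive integers with $p\nmid m$. Let $n$ now be
the least nonnegative residue of $-r/m$ modulo $p$, and put
$$
a=q^r,\qquad b=q^{m-r},\qquad Q=ab=q^m,\qquad
c_k=\frac{(a;Q)_k(b;Q)_k}{(Q;Q)_k^2}.
$$
In Sections 3 and 4 replace the base $q^2$ by $Q$, the coefficient $2q$ in $L$ by
$a+b$, and accordingly each square $(1-qz)^2$, where $z$ is a power of the base, by
$(1-az)(1-bz)$. Lemmas \ref{lem:key} and \ref{lem:M} still hold, because these
squares entered only through the expansion $1-2qz+q^2z^2$. The factor $(1-q^p)^2$
becomes $(1-aQ^n)(1-bQ^n)$, which is divisible by $[p]$. We obtain, modulo $[p]$,
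\begin{equation}
H\equiv F,\qquad G\equiv(-1)^nQ^{\frac{n(n+1)}{2}}F,\qquad P(-x)\equiv(-1)^nP(x).
\label{eq:general}
\end{equation}
The last two proofs require $c_n$ to be a unit, which is the case for
$n\leqslant\frac{p-1}{2}$. Otherwise interchange $a$ and $b$. This replaces $n$ by
$p-1-n$ and leaves $F$, $G$, $P$, $(-1)^n$ and $Q^{n(n+1)/2}$ unchanged modulo
$[p]$. The congruences \eqref{eq:general} are Theorem~3.5, formula (3.1) and
Theorem~3.6 of \cite{GZ}.

Finally, let the sums $F$, $G$ and $P$ with these parameters run up to $k=p-1$. The
boundary terms of $LG$ and $MP$ then contain $(a;Q)_p(b;Q)_p$, a multiple of
$[p]^2$, and both uniqueness arguments apply in degree at most $p-1$. Since
$G(1)=P(1)=1$, it follows that
$$
F(x)\equiv F(1)G(x),\qquad P(-x)\equiv P(-1)P(x)\pmod{[p]^2}.
$$
At $x=-1$ the second relation gives $P(-1)^2\equiv1\pmod{[p]^2}$. By
\eqref{eq:general}, $P(-1)+(-1)^n$ is a unit, so $P(-1)\equiv(-1)^n\pmod{[p]^2}$.
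This is Conjecture~7.3 of \cite{GZ}, which was settled by Guo \cite{Guo}. The first
relation reduces the congruence in Conjecture~7.1 of \cite{GZ}, a theorem of Ni and
Pan \cite{NP}, to its case $x=1$. That case is treated in \cite{GPZ}, and we do not
reprove it for general $m$ and $r$.

\end{document}
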